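# Quantum combinatorial optimization beyond approximate solutions: dithered schedules for hard problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Annealing schedules designed at polynomial overhead can raise the probability of measuring an optimal solution by orders of magnitude, but the evidence comes from simulations of about twenty spins. Here we prove a guarantee for large $N$. The method, which we call dithering, is to add fresh random noise to the instance before each run. Consider any protocol whose relative residual energy on the Sherrington-Kirkpatrick model averages to at most $\varepsilon$. After dithering, it measures the exact ground state with probability at least $\exp[-9\varepsilon^{1/6}\sqrt{\log(1/\varepsilon)}\,N]$, for small $\varepsilon$. The bound holds on all but an exponentially small fraction of instances, and for every near-optimal configuration as well. Together with a recent theorem on the energy of fixed-angle circuits, it gives success probability $e^{-cN}$ for every $c>0$, with an $N$-independent number of layers and $O(N^2)$ overhead. This exceeds by an exponential factor what linear or semi-classical adaptive schedules of any given fixed duration achieve. We prove an analogous conversion of energy into success probability for Maximum 2-Satisfiability at large clause density.

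## I. Introduction

A quantum annealer can come very close to the optimal energy and still almost never return the optimum. At a first-order bottleneck [2], it ends in a low-lying excited state, and repeating the run mostly reproduces that state. Low energy and high success probability thus look like separate goals. Can the first be converted into the second, even on the hardest instances? We show that for large spin glasses it can.

Bode, Ramesh and Stollenwerk [1] estimate the position of the bottleneck semi-classically and slow the schedule down there. They test this on hard Sherrington-Kirkpatrick (SK) instances and on the hard Maximum 2-Satisfiability (MAX 2-SAT) instances of Ref. [3]. For $N\le22$, they find gains of up to four orders of magnitude and more over linear schedules. Later proposals use other gap estimates [4, 5], diabatic interference [6] or fast reverse annealing [7].

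For the Quantum Approximate Optimization Algorithm (QAOA), success probabilities on several random problems decay exponentially in $N$, with exponents that are observed to fall with depth [8, 9]. For SK, the rigorous quantum guarantees we know of take time $2^{(1/2-c)N}$ with a small fixed $c$ [10]. More is known about the energy. A conjecture of Basso *et al.* [11], that the QAOA approaches the SK ground-state energy per spin as the depth grows, was recently proved [12]. Classical algorithms reach this energy too [13]. An energy guarantee alone, however, is compatible with never observing the ground state.

Our main contribution is an inequality that bounds the success probability of a dithered protocol by the mean residual energy of the undithered one. It holds for every protocol, including those of Refs. [1, 4–7], on SK (Theorem 1) and on MAX 2-SAT at large density (Theorem 4). For SK, it implies that the success exponent of a fixed-angle protocol can be made arbitrarily small (Theorem 2). We also show that the exponent is positive at each fixed annealing time (Theorem 3). The two results together give an exponential improvement in the figure of merit of Ref. [1], the geometric mean success probability on hard instances.

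Changing the Hamiltonian from run to run is an established heuristic. It has been used to avoid small gaps [3, 14], to counter biased sampling [15, 16] and to average out hardware errors [17]. What is new here is the guarantee.

Two points delimit its scope. First, hardness may be defined in any way, provided that the hard instances are not exponentially rare. Second, the results are asymptotic. Their constants say nothing useful at $N\approx20$, and we report no simulations.

Section II sets up the problem, and section III derives the general inequality. Section IV supplies estimates for the two ensembles. The results follow in section V, and section VI concludes.

## II. Quantum Combinatorial Optimization

### A. Problem Definition

An instance $x$, drawn from a law $\mathsf P$ with expectation $\mathbb E$, assigns an energy $E_x(\sigma)$ to each $\sigma\in\{\pm1\}^N$. The minimum is $E_0(x)$. Logarithms are natural. We use two ensembles.

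*SK.* Put $n=N+1$ and $\sigma_0=1$. With independent standard normal $x_{ij}$,

$$E_x(\sigma)=-\frac1{\sqrt n}\sum_{0\le i<j\le N}x_{ij}\sigma_i\sigma_j.\tag{1}$$

The $x_{0j}$ are the local fields. This is the ensemble of Ref. [1], written with the usual prefactor that makes the energy extensive.

*MAX 2-SAT.* There are $M=2N(N-1)$ clauses on two distinct variables. Let $v_k(\sigma)\in\{0,1\}$ indicate that clause $k$ is violated. Then

$$E_x(\sigma)=\sum_{k=1}^Mx_kv_k(\sigma),\tag{2}$$

where the $x_k\in\{0,1\}$ are independent with mean $\lambda=m/M$. The mean number of clauses is $m=\alpha N$.

An annealing schedule evolves $|+\rangle^{\otimes N}$ under

$$\hat H(t)=s^1(t)\hat H_X+s^2(t)\hat H_Z,\qquad \hat H_X=-\sum_i\hat X_i,\qquad \hat H_Z|\sigma\rangle=E_x(\sigma)|\sigma\rangle,\tag{3}$$

and then measures $\sigma$. The QAOA is the case of alternating pulses, which may have either sign.

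More generally, a *protocol* is any procedure with an output law $q(\sigma|x)$. It may include classical preprocessing, such as the schedule design of Ref. [1], and it may run on noisy hardware.

Let $\bar E=\mathbb EE_x(\sigma)$, which is $0$ for SK and $m/4$ for MAX 2-SAT. The quantity $W=\bar E-\mathbb EE_0$ is the mean advantage of the optimum over a random guess. A protocol has *accuracy* $\varepsilon$ if

$$\mathbb E\sum_\sigma q(\sigma|x)\,[E_x(\sigma)-E_0(x)]\le\varepsilon W.\tag{4}$$

This is an average over the whole ensemble, so it places almost no constraint on rare instances. A configuration is *$\varepsilon$-optimal* if $E_x(\sigma)\le E_0(x)+\varepsilon W$.

A class of hard instances is an arbitrary measurable set $\mathcal H$ of weight $\rho=\mathsf P(\mathcal H)>0$. For example, the MAX 2-SAT instances of Refs. [1, 3] were selected with $\rho$ of order $10^{-3}$. If $P(x)$ is the probability of measuring an optimal configuration, its geometric mean on $\mathcal H$ is

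$$\bar P=\exp\mathbb E[\log P\mid\mathcal H].\tag{5}$$

### B. Dithered Protocols

We define a noise kernel $\mathcal N_\delta$ that maps $x$ to a random instance $x'$.

- For SK, $x'=e^{-\delta}x+\sqrt{1-e^{-2\delta}}\,g$, where $g$ is a fresh SK instance.
- For MAX 2-SAT, each $x_k$ is independently redrawn from its original law with probability $\theta=1-e^{-\delta}$.

Both kernels are reversible for $\mathsf P$, and

$$\mathcal N_\delta\mathcal N_\delta=\mathcal N_{2\delta},\qquad \mathbb E[E_{x'}(\sigma)\mid x]=e^{-\delta}E_x(\sigma)+(1-e^{-\delta})\bar E.\tag{6}$$

One run of the *dithered protocol* draws $x'$ from $\mathcal N_{2\delta}(x,\cdot)$, applies the original protocol to $x'$, and returns the outcome. Its output law is

$$Q(\sigma|x)=\int\mathcal N_{2\delta}(x,dx')\,q(\sigma|x').\tag{7}$$

Success is always judged on the original instance $x$. The overhead is $O(N^2)$ random numbers per run.

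Some such modification is necessary. On SK, the energy costs of flipping each of the $n$ spins in the ground state add up to $4|E_0|$. A protocol that always returns the first excited state therefore has accuracy $4/n$, and yet $P=0$.

### C. Planted Ensembles

For $\xi\in\{\pm1\}^N$, let $\xi\cdot x$ be the instance obtained by negating the variables with $\xi_i=-1$, so that $E_{\xi\cdot x}(\xi\sigma)=E_x(\sigma)$. This gauge transformation preserves $\mathsf P$ and commutes with $\mathcal N_\delta$. We assume throughout that

$$q(\xi\sigma|\xi\cdot x)=q(\sigma|x).\tag{8}$$

Every instance-independent schedule (3) has this property, because products of the $\hat X_i$ leave $\hat H_X$ and the initial state invariant. Any other protocol acquires it, at unchanged accuracy, if a uniformly random gauge is applied before the run and undone afterwards.

As in the gauge and planting methods of Ref. [18], we view each instance from a chosen configuration. The gauge $y=\sigma\cdot x$ moves $\sigma$ to $\mathbf 1=(1,\dots,1)$. We need three choices of $\sigma$.

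*The output.* If $x\sim\mathsf P$ and $\sigma\sim q(\cdot|x)$, then Eq. (8) shows that $y$ has the law

$$\nu(dy)=2^Nq(\mathbf 1|y)\,\mathsf P(dy).\tag{9}$$

Gauge-invariant functions, such as $E_0$, have the same distribution under $\nu$ as under $\mathsf P$.

*A Gibbs sample.* At inverse temperature $b$, define

$$\Lambda_b(y)=\log\sum_\sigma e^{-b[E_y(\sigma)-E_0(y)]},\qquad V_b(y)=b[E_y(\mathbf 1)-E_0(y)]+\Lambda_b(y).\tag{10}$$

The function $\Lambda_b$ is gauge invariant. The Gibbs probability of $\mathbf 1$ is $e^{-V_b}$, so Eq. (9) becomes $\pi_b=2^Ne^{-V_b}\,\mathsf P$.

*The target.* Let $\zeta(x)$ be any measurable choice of an $\varepsilon$-optimal configuration. Let $\mu$ be the law of $\zeta(x)\cdot x$, with $x$ drawn from $\mathsf P$ conditioned on $\mathcal H$. Summing over the $2^N$ possible values of $\zeta$ gives

$$d\mu/d\mathsf P\le2^N/\rho.\tag{11}$$

Write $\mathrm{KL}$ for relative entropy. Since $q\le1$, we have $\mathrm{KL}(\nu\|\pi_b)\le\int V_b\,d\nu$. By Eq. (11), $\mathrm{KL}(\mu\|\pi_b)\le\int V_b\,d\mu+\log(1/\rho)$. For a protocol of accuracy $\varepsilon$, it follows that

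$$\kappa:=\mathrm{KL}(\nu\|\pi_b)+\mathrm{KL}(\mu\|\pi_b)\le2b\varepsilon W+\mathbb E\Lambda_b+\mathbb E[\Lambda_b\mid\mathcal H]+\log\frac1\rho.\tag{12}$$

## III. Geometric Approach to Success Probabilities

The geometry we use is that of the space of instances. The law $\nu$ describes instances on which the protocol outputs $\mathbf 1$, and $\mu$ describes instances on which we want it to. We show that a small displacement carries one law to the other, and that the dither supplies this displacement often enough.

Let $(X,Y)$ be a coupling with $X\sim\nu$ and $Y\sim\mu$. Draw $X'$ from $\mathcal N_\delta(X,\cdot)$ with independent noise. The *cost* of the coupling is

$$\mathcal C=\mathbb E\,\mathrm{KL}\big(\mathrm{law}(X'\mid Y)\,\big\|\,\mathcal N_\delta(Y,\cdot)\big).\tag{13}$$

**Lemma 1.** *For a protocol of accuracy $\varepsilon$, every coupling and every $b'>0$,*

$$-\mathbb E[\log Q(\zeta(x)|x)\mid\mathcal H]\le b'(\varepsilon+\delta)W+\mathbb E\Lambda_{b'}+\mathcal C.\tag{14}$$

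*Proof.* Put $f(y)=\int\mathcal N_\delta(y,dy')\,q(\mathbf 1|y')$. By Eqs. (6)–(8), the left side of Eq. (14) is $-\mathbb E\log(\mathcal N_\delta f)(Y)$. For probability laws $A$ and $A'$, the Gibbs variational inequality reads

$$\log\int f\,dA'\ge\int\log f\,dA-\mathrm{KL}(A\|A').\tag{15}$$

As in the log-Harnack inequality [19], we take $A'=\mathcal N_\delta(Y,\cdot)$. With $A=\mathrm{law}(X'\mid Y)$, averaging over $Y$ gives

$$-\mathbb E\log(\mathcal N_\delta f)(Y)\le-\mathbb E\log f(X')+\mathcal C.$$

By reversibility, $X'$ has the law $2^Nf\,\mathsf P$. Its relative entropy with respect to $\pi_{b'}$ is nonnegative, so

$$-\mathbb E\log f(X')\le\mathbb EV_{b'}(X').$$

The law of $X'$ is again of the form (9), so $E_0$ and $\Lambda_{b'}$ keep their means. By Eqs. (4) and (6), the mean of $E_{X'}(\mathbf 1)-E_0(X')$ is at most $e^{-\delta}\varepsilon W+(1-e^{-\delta})W\le(\varepsilon+\delta)W$. Inserting this into Eq. (10) proves the claim. ∎

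It remains to find couplings of low cost.

### A. Gaussian Disorder

**Lemma 2.** *For SK and every $b>0$, there is a coupling with $\mathcal C\le\kappa/\delta$.*

*Proof.* The function $V_b(y)=\log\sum_\sigma e^{b[E_y(\mathbf 1)-E_y(\sigma)]}$ is convex, because each exponent is linear in $y$. Thus $\pi_b$ is a standard Gaussian measure multiplied by a log-concave function, at every temperature.

For such a measure, Talagrand's inequality [20] states that $d_2(A,\pi_b)^2\le2\,\mathrm{KL}(A\|\pi_b)$ for every law $A$, where $d_2$ is the quadratic Wasserstein distance. By the triangle inequality for $d_2$, there is a coupling with $\mathbb E|X-Y|^2\le4\kappa$.

The laws $\mathcal N_\delta(x,\cdot)$ and $\mathcal N_\delta(y,\cdot)$ are Gaussians of equal covariance. Their relative entropy is

$$\frac{|x-y|^2}{2(e^{2\delta}-1)}\le\frac{|x-y|^2}{4\delta}.$$

Convexity of relative entropy now gives $\mathcal C\le\mathbb E|X-Y|^2/(4\delta)\le\kappa/\delta$. ∎

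### B. Discrete Disorder

The average of two formulas is not a formula, so the convexity of $V_b$ cannot be used directly. We replace the average by a random interleaving and bound the error. The argument combines a sequential coupling in the manner of Marton [21] with a midpoint comparison familiar from stochastic proofs of Gaussian inequalities [22].

**Lemma 3.** *For MAX 2-SAT, suppose that $\lambda\le1/50$, $0<b\le1$ and $\log(1/\rho)\le m$. Then there is a coupling with*

$$\mathcal C\le(327\kappa+81b^4m)/\theta.\tag{16}$$

*Proof.* We generate $X$ and $Y$ one coordinate at a time. Let $a_k$ be the $\nu$-probability that coordinate $k$ equals $1$ given $X_{<k}$. Let $a'_k$ be the corresponding $\mu$-probability given $Y_{<k}$. Draw a fresh uniform number in $[0,1]$. Set $X_k=1$ if it lies below $a_k$, and $Y_k=1$ if it lies below $a'_k$. With $0/0=0$, define

$$\Delta_k=\frac{(a_k-a_k')^2}{a_k+a_k'},\qquad S=\sum_k\mathbb E\Delta_k.$$

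We write $\mathrm{kl}$ for the relative entropy of two Bernoulli laws.

*Step 1: bounding $S$.* Let $U_k$ equal $X_k$ or $Y_k$ according to independent fair coins, and let $\nu_U$ be the law of $U$. Put $\bar a_k=(a_k+a'_k)/2$. The chain rule and convexity give

$$\mathrm{KL}(\nu_U\|\mathsf P)\le\sum_k\mathbb E\,\mathrm{kl}(\bar a_k\|\lambda).$$

Moreover,

$$\tfrac12\mathrm{kl}(a_k\|\lambda)+\tfrac12\mathrm{kl}(a'_k\|\lambda)-\mathrm{kl}(\bar a_k\|\lambda)=\tfrac12\mathrm{kl}(a_k\|\bar a_k)+\tfrac12\mathrm{kl}(a'_k\|\bar a_k)\ge\Delta_k/4.$$

The last step applies $(1+r)\log(1+r)+(1-r)\log(1-r)\ge r^2$ to both outcomes and keeps only the outcome $1$. Summing over $k$ yields

$$\mathrm{KL}(\nu_U\|\mathsf P)\le\tfrac12\mathrm{KL}(\nu\|\mathsf P)+\tfrac12\mathrm{KL}(\mu\|\mathsf P)-S/4.\tag{17}$$

Next write $V_b(y)=bE_y(\mathbf 1)+\log Z(y)$, with $Z(y)=\sum_\sigma e^{-bE_y(\sigma)}$. Fix $X$ and $Y$, and suppose they differ in $D$ coordinates. Then $E_U(\sigma)$ equals $\frac12[E_X(\sigma)+E_Y(\sigma)]$ plus $D$ independent terms $\pm v_k(\sigma)/2$. By $\cosh(b/2)\le e^{b^2/8}$ and the Cauchy-Schwarz inequality, the average of $Z(U)$ over the coins is at most $e^{b^2D/8}\sqrt{Z(X)Z(Y)}$. Jensen's inequality then gives

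$$\mathbb EV_b(U)\le\tfrac12\mathbb EV_b(X)+\tfrac12\mathbb EV_b(Y)+\frac{b^2}8\sum_k\mathbb E|a_k-a'_k|.\tag{18}$$

Every law $A$ satisfies $\mathrm{KL}(A\|\pi_b)=\mathrm{KL}(A\|\mathsf P)+\int V_b\,dA-N\log2$. We add Eqs. (17) and (18) and use $b^2|a_k-a'_k|\le\Delta_k+b^4(a_k+a'_k)/4$. The result is

$$0\le\mathrm{KL}(\nu_U\|\pi_b)\le\frac\kappa2-\frac S8+\frac{b^4}{32}\sum_k\mathbb E(X_k+Y_k).$$

The number of clauses is gauge invariant, so $\sum_k\mathbb EX_k=m$. For $Y$ we use a consequence of Jensen's inequality, valid for any function $F$ and any $s>0$:

$$\mathbb E[F\mid\mathcal H]\le s^{-1}\big[\log\mathbb Ee^{sF}+\log(1/\rho)\big].\tag{19}$$

With $s=1$, it gives $\sum_k\mathbb EY_k\le(e-1)m+m\le3m$. Therefore

$$S\le4\kappa+b^4m.\tag{20}$$

*Step 2: bounding the cost.* The kernel $\mathcal N_\delta$ acts independently on the coordinates. By the chain rule and convexity,

$$\mathcal C\le\sum_k\mathbb E\,\mathrm{KL}\big(\mathrm{law}(X'_k\mid Y,X_{<k})\,\big\|\,\mathcal N_\delta(Y_k,\cdot)\big).$$

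Given $Y_{\le k}$, the later coordinates of $Y$ are independent of $X_{\le k}$. We may therefore replace $Y$ by $Y_{\le k}$ in the conditioning.

Fix $X_{<k}$ and $Y_{<k}$, and let $c_k$ be the $k$th relative entropy averaged over $Y_k$. For a given value of $Y_k$, let $w$ be the conditional probability that $X_k\ne Y_k$. Let $r\le\theta$ be the probability that $\mathcal N_\delta$ changes that value. Then $X'_k\ne Y_k$ with probability $r+(1-\theta)w$. Bounding relative entropy by the $\chi^2$ divergence gives

$$\mathrm{kl}\big(r+(1-\theta)w\,\|\,r\big)\le\frac{(1-\theta)^2w^2}{r(1-r)}\le\frac{w^2}r.$$

There are three cases.

(i) Let $a_k\le a'_k$. Only $Y_k=1$ contributes, with $w=(a'_k-a_k)/a'_k$ and $r=\theta(1-\lambda)$. Hence

$$c_k\le\frac{(a'_k-a_k)^2}{a'_k\,\theta(1-\lambda)}\le\frac{3\Delta_k}\theta.$$

(ii) Let $a'_k<a_k\le e^3\lambda$. Only $Y_k=0$ contributes, with $w=(a_k-a'_k)/(1-a'_k)$ and $r=\theta\lambda$. Since $e^3\lambda<1/2$,

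$$c_k\le\frac{2(a_k-a'_k)^2}{\theta\lambda}\le\frac{4e^3\Delta_k}\theta\le\frac{81\Delta_k}\theta.$$

(iii) Let $a_k>\max(a'_k,e^3\lambda)$. With $w$ and $r$ as in (ii), we have $w\le a_k$ and thus $r\le r+(1-\theta)w\le a_k$. Consequently $c_k\le a_k\log(a_k/\theta\lambda)$.

Changing one coordinate changes $V_b$ by at most $b\le1$. The $\pi_b$-probability $\tilde a_k$ that coordinate $k$ equals $1$ given $X_{<k}$ is therefore at most $e\lambda$. Putting $L=\log(a_k/\lambda)-2\ge1$, we find

$$\mathrm{kl}(a_k\|\tilde a_k)\ge a_k\log(a_k/\tilde a_k)-a_k\ge a_kL.$$

Since $L+2+\log(1/\theta)\le3L/\theta$, it follows that $c_k\le3\,\mathrm{kl}(a_k\|\tilde a_k)/\theta$.

By the chain rule, $\sum_k\mathbb E\,\mathrm{kl}(a_k\|\tilde a_k)=\mathrm{KL}(\nu\|\pi_b)\le\kappa$. The three cases together give $\mathcal C\le(81S+3\kappa)/\theta$, and Eq. (20) completes the proof. ∎

## IV. Optimization Problems

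The remaining input is that low-temperature Gibbs states have little entropy. For $0<z\le e^{-4}$, put

$$B(z)=\sqrt{\frac{\log(1/z)}z},\qquad\ell(z)=zB(z)=\sqrt{z\log(1/z)}.$$

In this range $B\ge2$ and $\log(eB)\le\log(1/z)$. The binary entropy $h_2$ therefore satisfies

$$h_2(1/B)\le\log(eB)/B\le\ell.\tag{21}$$

We write $\langle\cdot\rangle$ for the Gibbs average at inverse temperature $b$. Note that $\Lambda_b$ is minus the logarithm of the largest Gibbs probability, so it is at most the Gibbs entropy.

### A. Sherrington-Kirkpatrick

**Lemma 4.** *Let $b=B(z)$. Then $bzW\le\ell(z)N$ and $\mathbb E\Lambda_b\le\ell(z)N$. If $\rho\ge e^{-z^2N}$, then also $\mathbb E[\Lambda_b\mid\mathcal H]\le3\ell(z)N$.*

*Proof.* Each of the $2^N$ energies is a centered Gaussian of variance $N/2$. Hence $W\le N\sqrt{\log2}\le N$, which gives the first claim.

Gaussian integration by parts yields

$$\frac bn\sum_{i<j}\mathbb E\big(1-\langle\sigma_i\sigma_j\rangle^2\big)=-\mathbb E\langle E_x\rangle\le W\le N.$$

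Let $r_{ij}=(1-|\langle\sigma_i\sigma_j\rangle|)/2$. This is at most $(1-\langle\sigma_i\sigma_j\rangle^2)/2$, so the average of $\mathbb Er_{ij}$ over the $nN/2$ pairs is at most $1/b$.

For each $j$, the $N$ products $\sigma_i\sigma_j$ with $i\ne j$ determine $\sigma$. The Gibbs entropy is thus at most $\sum_{i\ne j}h_2(r_{ij})$. Averaging over $j$ and using concavity gives $\mathbb E\Lambda_b\le Nh_2(1/b)\le\ell N$.

Finally, the vectors $(\sigma_i\sigma_j)_{i<j}$ of any two configurations are at Euclidean distance at most $n$. Hence $\Lambda_b$ is $b\sqrt n$-Lipschitz. An $L$-Lipschitz function $F$ of a standard Gaussian vector obeys $\log\mathbb Ee^{s(F-\mathbb EF)}\le s^2L^2/2$ [23], so Eq. (19) gives

$$\mathbb E[F\mid\mathcal H]\le\mathbb EF+L\sqrt{2\log(1/\rho)}.\tag{22}$$

For $\Lambda_b$, the last term is at most $bz\sqrt{2nN}\le2\ell N$. ∎

### B. Maximum 2-Satisfiability

**Lemma 5.** *Let $\lambda\le1/50$, and suppose that $b=4B(z)/\sqrt\alpha\le1$. Then $bzW\le3\ell(z)N$ and $\mathbb E\Lambda_b\le\ell(z)N$. If $\rho\ge e^{-z^2N}$, then also $\mathbb E[\Lambda_b\mid\mathcal H]\le9\ell(z)N$.*

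*Proof.* Every assignment violates exactly $M/4$ of the possible clauses. For $s>0$, this gives $\mathbb Ee^{s[m/4-E_x(\sigma)]}\le e^{ms^2/8}$. Summing over $\sigma$ and optimizing $s$, we obtain

$$W\le N\sqrt{\alpha(\log2)/2}\le0.6N\sqrt\alpha,$$

which gives the first claim.

Fix all coordinates except $x_k$. Let $u_k^0$ and $u_k^1$ be the values of $\langle v_k\rangle$ for $x_k=0$ and $x_k=1$. They are related by $u^1_k=u^0_ke^{-b}/(1-u^0_k+u^0_ke^{-b})$, so $u_k^1\le u_k^0$. For either value of $x_k$,

$$u^0_k-u^1_k=(1-e^{-b})\,u^0_k(1-u^1_k)\ge(1-e^{-b})\,\langle v_k\rangle(1-\langle v_k\rangle).$$

Sum $\langle v_k\rangle(1-\langle v_k\rangle)$ over the four clauses on a pair $\{i,j\}$. The result is the probability that two independent Gibbs samples differ on that pair. It is at least $(r_i+r_j)/2$, where $r_i=(1-|\langle\sigma_i\rangle|)/2$.

Let $\bar r$ be the average of the $\mathbb Er_i$. We have $m/4=\lambda\sum_k\mathbb E\langle v_k\rangle$ and $\mathbb E\langle E_x\rangle=\lambda\sum_k\mathbb Eu^1_k$. Using $(1-\lambda)(1-e^{-b})\ge0.6b$, we find

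$$W\ge\frac m4-\mathbb E\langle E_x\rangle=\lambda(1-\lambda)\sum_k\mathbb E(u^0_k-u^1_k)\ge0.6\,b\,\frac m4\,\bar r.$$

Hence $\bar r\le4/(b\sqrt\alpha)=1/B$. Subadditivity of entropy, concavity and Eq. (21) give $\mathbb E\Lambda_b\le\ell N$.

Changing one coordinate changes $\Lambda_b$ by at most $b$. The increments of its Doob martingale thus have the form $(x_k-\lambda)D_k$, where $D_k$ depends only on $x_{<k}$ and $|D_k|\le b$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives

$$\log\mathbb Ee^{s(\Lambda_b-\mathbb E\Lambda_b)}\le ms^2b^2\qquad(0<sb\le1).$$

Equation (19) with $s=z/(b\sqrt\alpha)$ then shows that conditioning on $\mathcal H$ raises the mean by at most $2zb\sqrt\alpha\,N=8\ell N$. ∎

## V. Results

Throughout this section, $0<\varepsilon\le10^{-7}$ and the dither strength is $\delta=\varepsilon^{1/3}$. We put

$$\eta(\varepsilon)=\varepsilon^{1/6}\sqrt{\log(1/\varepsilon)}.$$

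These choices give

$$\varepsilon+\delta\le2\delta\le e^{-4},\qquad\ell(2\delta)\le\eta(\varepsilon),\qquad\ell(\varepsilon)/\delta=\eta(\varepsilon).\tag{23}$$

Let $Q_{\min}(x)$ be the smallest value of $Q(\sigma|x)$ among the $\varepsilon$-optimal configurations of $x$. The success probability of the dithered protocol is at least $Q_{\min}(x)$.

### A. Sherrington-Kirkpatrick

**Theorem 1.** *Dither any protocol of accuracy $\varepsilon$ on SK. Then every set $\mathcal H$ of weight $\rho\ge e^{-\varepsilon^2N}$ satisfies*

$$\bar P\ge\exp\mathbb E[\log Q_{\min}\mid\mathcal H]\ge e^{-9\eta(\varepsilon)N}.\tag{24}$$

*Moreover, $Q_{\min}(x)\ge e^{-9\eta(\varepsilon)N}$ outside a set of instances of weight less than $e^{-\varepsilon^2N}$.*

*Proof.* Let $\zeta(x)$ attain $Q_{\min}(x)$, and take $b=B(\varepsilon)$. Equation (12) and Lemma 4 give

$$\kappa\le(2+1+3)\,\ell(\varepsilon)N+\varepsilon^2N\le7\ell(\varepsilon)N.$$

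By Lemma 2 and Eq. (23), there is a coupling with $\mathcal C\le7\eta N$. Now apply Lemma 1 with $b'=B(2\delta)$. By Lemma 4 with $z=2\delta$, the first two terms on the right of Eq. (14) add up to at most $2\ell(2\delta)N\le2\eta N$. This proves Eq. (24).

If the set where $Q_{\min}<e^{-9\eta N}$ had weight at least $e^{-\varepsilon^2N}$, choosing it as $\mathcal H$ would contradict Eq. (24). ∎

The theorem makes no assumption about spectral gaps, or about the number and position of the bottlenecks. The set $\mathcal H$ may consist of the very instances on which the protocol performs worst. The bound also covers all $\varepsilon$-optimal configurations at once, whereas plain annealing can suppress even some degenerate ground states completely [15].

To obtain a concrete protocol, we use the main theorem of Ref. [12]. It concerns the zero-field Gaussian SK model with the standard cost Hamiltonian and transverse-field mixer. For every tolerance, it provides a finite QAOA depth and deterministic angles, independent of size and disorder, whose limiting expected energy per spin is within that tolerance of the ground-state value. We also use that $W/N$ converges to the Parisi constant, approximately $0.763$ [24].

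**Theorem 2.** *For every $c>0$, there are $\varepsilon>0$, a depth $p$ and QAOA angles, all independent of $N$ and of the instance, with the following properties for all large $N$.*

*(a) On all but a fraction $e^{-\varepsilon^2N}$ of SK instances, one dithered run on $N+1$ qubits returns each $\varepsilon$-optimal configuration with probability at least $e^{-cN}$. This includes the exact ground state.*

*(b) On every set $\mathcal H$ of weight at least $e^{-\varepsilon^2N}$, we have $\bar P\ge e^{-cN}$.*

*Proof.* Choose $\varepsilon\le10^{-7}$ with $9\eta(\varepsilon)\le c$. If $\sigma_0$ is treated as a variable, Eq. (1) is the zero-field SK model on $n$ spins. Run the QAOA for this model and return $(\sigma_0\sigma_1,\dots,\sigma_0\sigma_N)$, which has the same energy. This protocol satisfies Eq. (8). By Ref. [12], suitable fixed angles give it accuracy $\varepsilon$ for all large $N$. Theorem 1 now applies. ∎

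Theorem 2 is the only one of our four theorems that depends on Ref. [12]. It cannot be strengthened to a vanishing exponent at fixed depth, as the next result shows. The proof is in the Appendix.

**Theorem 3.** *Consider an instance-independent schedule (3) on SK with $\int|s^2(t)|\,dt\le T$. It may be random or dithered, and it may treat $\sigma_0$ as a qubit. Put $R=e^{-80(T+2)}$. For all large $N$, every set $\mathcal H$ of weight at least $e^{-RN}$ satisfies $\bar P\le e^{-RN}$.*

This bound extends to adaptive schedules. Suppose that any rule selects, for each instance, one of $K$ schedules of duration $T$ with $|s^2|\le1$. Its success probability is at most $K$ times that of a uniformly random selection, so $\bar P\le Ke^{-RN}$. The schedules of Ref. [1] are determined by a bottleneck position and two shape parameters. If these range over polynomially many values, then $K=\mathrm{poly}(N)$, even when the exact spectrum is used to choose among them.

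Now fix $T$ and apply Theorem 2 with $c=R/3$. On any hard classes of weight $e^{-o(N)}$, the dithered protocol and the linear and adaptive schedules of duration $T$ satisfy, for large $N$,

$$\frac{\bar P_{\mathrm{dith}}}{\max(\bar P_{\mathrm{lin}},\bar P_{\mathrm{ad}})}\ge e^{RN/2}.\tag{25}$$

This is not a comparison at equal duration. The dithered protocol runs longer than $T$, but only by a factor independent of $N$, so the exponential gain carries over to time-to-solution.

We do not exclude that the exponents of linear or adaptive schedules also tend to zero as $T\to\infty$. By Theorem 1, their dithered versions have this property whenever their residual energy per spin tends to zero.

### B. Maximum 2-Satisfiability

The conversion of energy into success probability does not require Gaussian couplings or all-to-all connectivity.

**Theorem 4.** *Let $\alpha\ge\varepsilon^{-3}$ and $N\ge25\alpha+1$. Dither any protocol of accuracy $\varepsilon$ on MAX 2-SAT. Then both conclusions of Theorem 1 hold with $9$ replaced by $10^4$.*

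*Proof.* The assumptions give $\lambda\le1/50$ and $\log(1/\rho)\le m$. Let $\zeta(x)$ attain $Q_{\min}(x)$, and take

$$b=4B(\varepsilon)/\sqrt\alpha,\qquad b'=4B(2\delta)/\sqrt\alpha.$$

Then $b'\le b\le4\varepsilon\sqrt{\log(1/\varepsilon)}\le1$. Equation (12) and Lemma 5 give

$$\kappa\le(6+1+9)\,\ell(\varepsilon)N+\varepsilon^2N\le17\ell(\varepsilon)N.$$

For $\varepsilon\le10^{-7}$, we also have $\theta\ge0.99\,\delta$ and

$$b^4m\le256\,\varepsilon\log^2(1/\varepsilon)\,N\le6\ell(\varepsilon)N.$$

Lemma 3 therefore provides a coupling with $\mathcal C\le6200\,\eta N$. By Lemma 5 with $z=2\delta$, the other two terms in Eq. (14) add up to at most $4\eta N$. This proves the bound on the geometric mean. The bound on individual instances follows as in Theorem 1. ∎

The required density does not grow with $N$, so the theorem applies to sparse formulas. It does not reach the density $\alpha=3$ of Refs. [1, 3]. We also do not establish that any fixed-depth protocol has small $\varepsilon$ on MAX 2-SAT.

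## VI. Conclusion

A small random change of the instance in each run turns a low mean energy into a guaranteed probability of measuring the exact optimum. On SK, this yields fixed-angle protocols with an arbitrarily small success exponent, on every class of hard instances that is not exponentially rare. It also gives schedule design a more accessible objective. A mean energy can be estimated from polynomially many runs, while an exponentially small success probability cannot.

The quantitative limits are considerable. Equation (24) improves on random guessing only for $\varepsilon\lesssim10^{-11}$. Reference [12] gives neither a bound on the depth nor an efficient way to find the angles, although they need to be fixed only once for all sizes and instances. Since Theorems 1 and 4 apply to classical solvers too, they do not imply a quantum advantage.

It would be valuable to sharpen the constants, to treat MAX 2-SAT at low density, and to test dithering together with the semi-classical schedules of Ref. [1] on hardware.

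## Appendix: Can the exponent vanish at a fixed annealing time?

We prove Theorem 3. Normalization forces the probability of a configuration to drop quickly when its energy is raised. A bounded evolution time prevents such a drop unless the probability is already exponentially small.

Let $Q$ be the output law, which satisfies Eq. (8). Let $\zeta(x)$ be the almost surely unique ground state, and let $Y\sim\mu$ as in section II C. Let $\omega$ be the instance whose entries all equal $1/\sqrt n$. Then

$$|\omega|^2=N/2,\qquad y\cdot\omega=-E_y(\mathbf 1),\qquad\max_\sigma|E_\omega(\sigma)|=N/2,$$

where the dot now denotes the Euclidean inner product.

*Analyticity.* Write $Q(\mathbf 1|y)=\|\Psi(y)\|^2$. Here $\Psi(y)$ is the final state projected on the output $\mathbf 1$, viewed as a square-integrable function of the random schedule and the dither.

The map $z\mapsto\Psi(y+z\omega)$ is entire. At complex $z$, the anti-Hermitian part of the Hamiltonian has norm at most $|s^2(t)|\,|\mathrm{Im}\,z|\,N/2$. Hence

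$$u_y(z)=N^{-1}\log\|\Psi(y+z\omega)\|^2$$

is subharmonic (or identically $-\infty$) and satisfies $u_y(z)\le T|\mathrm{Im}\,z|$.

In each half-plane, $u_y(z)-T|\mathrm{Im}\,z|$ is subharmonic and nonpositive. It is therefore at most the Poisson integral of its boundary values [25]. We bound $u_y(0)$ by its mean on the circle $|z|=R$ and insert this estimate.

At a real point $r$ with $|r|\ge R$, the Poisson kernel $|\mathrm{Im}\,z|/(\pi|r-z|^2)$ has circle mean at least $R/(2\pi^2r^2)$. Since $u_y\le0$ on the real axis, we may discard everything outside $[-1,-R]$. This gives

$$u_y(0)\le TR+\frac R{2\pi^2}\int_R^1u_y(-r)\,\frac{dr}{r^2}.\tag{A1}$$

*Normalization.* Gauge covariance gives $\int Q(\mathbf 1|y)\,\mathsf P(dy)=2^{-N}$. Let $\mu_r$ be the law of $Y-r\omega$. Equation (15), with $f=Q(\mathbf 1|\cdot)$, $A=\mu_r$ and $A'=\mathsf P$, yields

$$N\,\mathbb Eu_Y(-r)\le\mathrm{KL}(\mu_r\|\mathsf P)-N\log2.$$

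Since $\mathsf P$ is standard Gaussian,

$$\mathrm{KL}(\mu_r\|\mathsf P)=\mathrm{KL}(\mu\|\mathsf P)+r\,\mathbb E[E_0\mid\mathcal H]+r^2N/4.$$

By Eq. (11), the first term is at most $N\log2+RN$. The function $E_0$ is $\sqrt{N/2}$-Lipschitz, so Eq. (22) gives $\mathbb E[E_0\mid\mathcal H]\le-W+\sqrt R\,N$. This is at most $-N/2$ for large $N$. Consequently,

$$\mathbb Eu_Y(-r)\le R-r/4\qquad(0\le r\le1).\tag{A2}$$

Averaging Eq. (A1) over $Y$ and inserting Eq. (A2), we obtain

$$\frac{\log\bar P}N=\mathbb Eu_Y(0)\le R\left[T+\frac1{2\pi^2}-\frac{\log(1/R)}{8\pi^2}\right]\le-R,$$

because $\log(1/R)=80(T+2)$ and $8\pi^2<80$. ∎
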